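# Continuous Right Inverses without Local Convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the Bartle–Graves theorem fails for quasi-Banach spaces, and we characterize the kernels for which it remains true. They include the spaces $\ell_p$, $L_p$, $H_p$ and the Schatten classes $S_p$ for $0<p<1$. An implicit function theorem for mappings with surjective derivative follows.

## Introduction

This article determines when a continuous linear surjection $A\colon E\to X$ between F-spaces has a continuous, possibly non-linear, right inverse. We call such a right inverse a *section*. The answer depends on the kernel.

A space $Y$ is said to have a *centre* if one can assign a point $m(f)\in Y$ to every $Y$-valued random variable $f$ with relatively compact range, continuously in $f$, in such a way that $m(f+y)=m(f)+y$ for $y\in Y$ (Definition 3.1). We prove that *all surjections with kernel $Y$ have sections if and only if $Y$ has a centre*. We also construct centres on the classical non-locally convex spaces, and we exhibit spaces which have none. In the following table, $0<p<1$.

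| $E$ | $X$ | $\ker A$ | Section? | See |
|---|---|---|---|---|
| $\ell_p(J)$ | $q$-normed, $q>p$, $\dim X=\infty$ | arbitrary | no | 2.2 |
| arbitrary | arb. | has a centre | yes | 3.3 |
| has a centre | arb. | has no centre | no | 3.4 |
| arb. | arb. | L-convex lattice, e.g. $\ell_p$, $L_p$, $H_p$ | yes | 4.3, 4.4 |
| arb. | arb. | $L_0$ | yes | 4.5 |
| arb. | arb. | $S_p$ | yes | 5.3 |
| $p$-Banach | $L_p$ | arb. | yes | 6.1 |

By the first line, every infinite-dimensional quasi-Banach space is the range of a surjection without a section. By the second and third, whether a surjection defined on $\ell_p$, $L_p$, $H_p$ or $S_p$ has a section depends only on the isomorphism type of its kernel.

For Banach spaces, sections always exist by the theorem of Bartle and Graves [1]. Michael [16] showed that local convexity of the kernel suffices. Whether sections always exist for quasi-Banach spaces was left open; Cabello Sánchez [4] calls this "perhaps the most important question regarding the general topological properties of quasi Banach spaces." He also asks whether the quotient map $\ell_p\to L_p$ has a section, and whether the $p$-Gurariy spaces are admissible. The answer to the first question is negative, and the answers to the other two are positive. Cauty [6] constructed a linear metric space which is not an absolute retract. The obstruction found here is of a different kind: it occurs even when $E$, $X$ and $\ker A$ are all homeomorphic to Hilbert space.

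Our positive results rest on a simple observation: every surjection has a *random* right inverse which is continuous in probability. It then remains to select one point from a random point of the fibre. In the locally convex case one takes the expectation, as Repovš, Semenov and Shchepin [17] do in their approach to Michael's selection theorem. Without local convexity the expectation is unbounded, and we replace it by estimators borrowed from robust statistics (cf. [10]). These are a trimmed mean for lattices and an iterated truncated mean for operators. The negative results use the Borsuk–Ulam theorem, in the spirit of the lower bounds for non-linear approximation in [7].

Section 1 fixes the notation. The counterexamples are given in Section 2 and the characterization in Section 3. Centres on lattices and on Schatten classes are constructed in Sections 4 and 5. Section 6 treats surjections onto $L_p$, and Section 7 contains the implicit function theorem. The $p$-Gurariy spaces are discussed in an appendix.

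## 1 F-spaces and quasi-Banach spaces

All vector spaces are real; complex spaces are regarded as real ones. Our reference for the basic theory is [14].

**1.1** An *F-space* is a complete metrizable topological vector space. Its topology comes from a complete metric of the form $\nu(x-y)$, where $\nu$ is an F-norm. A *surjection* always means a continuous linear surjective map between F-spaces. Every surjection $A\colon E\to X$ is open, so the F-norm $\nu(x):=\inf\{\nu(e)\colon Ae=x\}$ defines the topology of $X$. If $s$ is a section and $Y:=\ker A$, then
$$r\colon E\to Y,\qquad r(e):=e-s(Ae) \tag{1}$$
is continuous and satisfies $r(e+y)=r(e)+y$ for $y\in Y$.

**1.2** A *$p$-Banach space* ($0<p\le1$) is an F-space whose topology comes from a homogeneous functional with $\|x+y\|^p\le\|x\|^p+\|y\|^p$. By the Aoki–Rolewicz theorem, every quasi-Banach space is $p$-Banach for some $p$, and we always use such a $p$-norm. The unit sphere of $X$ is denoted by $S_X$. A $q$-Banach space is the range of a surjection from some $\ell_p(J)$ for each $p\le q$: map the unit vectors onto a dense subset of the sphere.

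**Lemma 1.3** *For a surjection $A\colon E\to X$ between quasi-Banach spaces, the following are equivalent:*

(a) *$A$ has a section.*

(b) *$A$ has a continuous right inverse on some non-empty open subset of $X$.*

(c) *There is a bounded continuous map $t\colon S_X\to E$ with $\sup_x\|At(x)-x\|<1$.*

(d) *$A$ has a section $s$ with $\|s(x)\|\le c\|x\|$ for some $c>0$ and all $x$.*

**Proof.** The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) are trivial. If $s$ is a continuous right inverse near $x_0$, then $t(x):=\delta^{-1}(s(x_0+\delta x)-s(x_0))$ satisfies (c) for small $\delta>0$.

Assume (c), and extend $t$ to a positively homogeneous continuous map on $X$. Then $R(x):=x-At(x)$ satisfies $\|R(x)\|\le\theta\|x\|$ with $\theta<1$. Writing $R^n$ for the iterates of $R$, the series $s(x):=\sum_{n\ge0}t(R^n(x))$ converges uniformly on bounded sets, and $\|s(x)\|\le c\|x\|$. Finally, $As(x)=\sum_n(R^n(x)-R^{n+1}(x))=x$. $\square$

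**1.4** We equip $I:=[0,1)$ with Lebesgue measure $\lambda$ and write $\mathbb E$ for the integral over $I$. For an F-space $Y$, the classes of Borel maps $I\to Y$ with separable range form an F-space $L_0(I,Y)$ under convergence in measure (cf. [2]). If $Y$ is $p$-Banach, then so is $L_p(I,Y)$, with $\|f\|_p:=(\mathbb E\|f\|^p)^{1/p}$. In both cases we identify $Y$ with the closed subspace of constant maps.

## 2 Surjections without Sections

We begin with a finite-dimensional estimate.

**Proposition 2.1** *Let $0<p<q\le1$, let $X$ be a $q$-Banach space, and let $A\colon\ell_p(J)\to X$ be a bounded operator. Let $V\subseteq X$ be a subspace of dimension $n\geq 1$, and let $s\colon S_V\to\ell_p(J)$ be continuous with $As(x)=x$ for all $x\in S_V$. Then*
$$\|A\|\cdot\max_{x\in S_V}\|s(x)\|\ \ge\ 2^{1-1/p}\,n^{1/p-1/q}.$$

**Proof.** The map $u(x):=\frac12(s(x)-s(-x))$ is odd and continuous. It satisfies $Au(x)=x$ and $\|u(x)\|\le R:=2^{1/p-1}\max\|s\|$. Put $\tau:=Rn^{-1/p}$ and write $u=z+w$, where
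$$z_j(x):=\operatorname{sgn}(u_j(x))\max\{|u_j(x)|-\tau,0\}.$$
Since $\|u(x)\|^p\le n\tau^p$, the vector $z(x)$ has at most $n-1$ non-zero coordinates. Since $|w_j|=\min\{|u_j|,\tau\}$, we have
$$\|Aw(x)\|^q\le\|A\|^q\sum_j|w_j(x)|^q\le\|A\|^q\tau^{q-p}R^p=\big(\|A\|R\,n^{1/q-1/p}\big)^q. \tag{2}$$

As $u(S_V)$ is compact, the set $J_0$ of those $j$ for which $z_j$ is not identically zero is finite. Choose distinct numbers $t_j>0$ for $j\in J_0$, and define
$$\Phi\colon S_V\to\mathbb R^{n-1},\qquad \Phi(x):=\Big(\sum_{j\in J_0}z_j(x)\,t_j^k\Big)_{0\le k\le n-2}.$$
This map is odd and continuous, so it vanishes at some $x$ by the Borsuk–Ulam theorem. Any $n-1$ or fewer columns of the Vandermonde matrix $(t_j^k)$ are linearly independent. Hence $z(x)=0$ and $x=Aw(x)$. Now (2) gives $1\le\|A\|R\,n^{1/q-1/p}$. $\square$

**Theorem 2.2 (Failure of the Bartle–Graves Theorem)** *Let $0<p<q\le1$, and let $A\colon\ell_p(J)\to X$ be a surjection onto an infinite-dimensional $q$-Banach space. Then $A$ has no continuous right inverse on any non-empty open set. Moreover, there is a compact set $K\subseteq X$ on which $A$ has no continuous right inverse.*

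**Proof.** Choose subspaces $V_n\subseteq X$ of dimension $n$, and put $\varepsilon_n:=1/\log(n+1)$. The set $K:=\{0\}\cup\bigcup_{n\geq 1}\varepsilon_nS_{V_n}$ is compact. A continuous right inverse $s$ on $K$ would be bounded, say by $R$. Applying Proposition 2.1 to $x\mapsto\varepsilon_n^{-1}s(\varepsilon_nx)$, we would get
$$\|A\|R\log(n+1)\ge2^{1-1/p}n^{1/p-1/q}\quad\text{for all }n,$$
which is absurd. Thus $A$ has no section, and the first assertion follows from Lemma 1.3. $\square$

In particular, for $p<1$ no surjection from $\ell_p$ onto an infinite-dimensional Banach space has a section. The failure is not caused by the topological types of the spaces involved.

**Example 2.3** Let $0<p<1$. Choose $N_n>n$ and operators $A_n\colon\ell_p^{N_n}\to\ell_2^n$ which map the unit vectors onto a $\frac12$-net of the sphere. Then $\|A_n\|\le1$. By successive approximation, each $x\in\ell_2^n$ has a preimage of norm at most $(1-2^{-p})^{-1/p}\|x\|$. We therefore obtain a surjection
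$$A:=\textstyle\bigoplus_nA_n\colon\ \ell_p\to X:=\big(\bigoplus_n\ell_2^n\big)_{\ell_p},\qquad\ker A=\big(\bigoplus_n\ker A_n\big)_{\ell_p}.$$
A section as in Lemma 1.3 (d) would give uniformly bounded continuous right inverses of the $A_n$ on the spheres. This contradicts Proposition 2.1, so $A$ has no section.

Nevertheless, all three spaces are homeomorphic to $\ell_2$. Indeed, each is an $\ell_p$-sum of finite-dimensional spaces $F_n$. Choose radial homeomorphisms $h_n$ of $F_n$ onto Euclidean spaces with $\|h_n(y)\|_2^2=\|y\|^p$. Then $(y_n)\mapsto(h_n(y_n))$ is a homeomorphism onto the $\ell_2$-sum, because in either sum convergence means coordinatewise convergence together with convergence of the norms.

## 3 Centres and the Generalized Bartle–Graves Theorem

For an F-space $Y$, let $\mathcal R(Y)$ be the vector space of Borel maps $I\to Y$ with relatively compact range. We say that $f_k\to f$ *tightly* if $f_k\to f$ in measure and all the ranges lie in one compact set. In a quasi-Banach space, tight convergence implies $\mathbb E\|f_k-f\|^r\to0$ for every $r>0$.

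**Definition 3.1** A *centre* on $Y$ is a map $m\colon\mathcal R(Y)\to Y$ such that

(C1) $m(f+y)=m(f)+y$ for all $f\in\mathcal R(Y)$ and $y\in Y$;

(C2) $m(f_k)\to m(f)$ whenever $f_k\to f$ tightly.

The next lemma needs no hypothesis on the kernel.

**Lemma 3.2 (Random right inverses)** *For every surjection $A\colon E\to X$, there is a map $\sigma\colon X\to\mathcal R(E)$ with the following properties:*

(a) *$A(\sigma(x)(\omega))=x$ for all $x\in X$ and $\omega\in I$.*

(b) *If $x_k\to x$, then $\sigma(x_k)\to\sigma(x)$ tightly.*

**Proof.** Give $X$ the quotient F-norm. Choose a map $\rho\colon X\to E$, not necessarily continuous, with
$$A\rho(x)=x,\qquad\nu(\rho(x))\le2\nu(x). \tag{3}$$
For $n\ge0$, choose a locally finite partition of unity $(\phi_{n,i})_{i\in J_n}$ on $X$ and points $x_{n,i}$ such that $\nu(x-x_{n,i})<2^{-n}$ whenever $\phi_{n,i}(x)>0$. Order $J_n$ totally, and define $\xi_n(x)\colon I\to X$ by
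$$\xi_n(x)(\omega):=x_{n,i}\quad\text{if}\quad\sum_{j<i}\phi_{n,j}(x)\le\omega<\sum_{j\le i}\phi_{n,j}(x). \tag{4}$$
This is a step function all of whose values lie within $2^{-n}$ of $x$. With $\xi_{-1}:=0$, put
$$\sigma(x)(\omega):=\sum_{n\ge0}\rho\big(\xi_n(x)(\omega)-\xi_{n-1}(x)(\omega)\big).$$
For $n\ge1$, the $n$-th term has F-norm at most $6\cdot2^{-n}$. So the series converges uniformly on $X\times I$. Applying $A$ gives a telescoping sum with limit $x$, which proves (a).

Let $K\subseteq X$ be compact. For each $n$, only finitely many $\phi_{n,i}$ are non-zero somewhere on $K$. Hence each partial sum takes only finitely many values on $K\times I$. By uniform convergence, $\{\sigma(x)(\omega)\colon x\in K,\ \omega\in I\}$ is totally bounded, and thus relatively compact. In particular $\sigma(x)\in\mathcal R(E)$.

Now let $x_k\to x$, and take $K:=\{x\}\cup\{x_k\colon k\in\mathbb N\}$. The finitely many endpoints occurring in (4) depend continuously on the point of $K$. Thus $\lambda(\xi_n(x_k)\ne\xi_n(x))\to0$ for each $n$. The partial sums therefore converge in measure, and (b) follows from the uniform convergence of the series. $\square$

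**Theorem 3.3 (Generalized Bartle–Graves Theorem)** *For an F-space $Y$, the following are equivalent:*

(a) *$Y$ has a centre.*

(b) *Every surjection whose kernel is isomorphic to $Y$ has a section.*

(c) *The quotient map $L_0(I,Y)\to L_0(I,Y)/Y$ has a section.*

*If $Y$ is $p$-Banach, these conditions are also equivalent to:*

(d) *Every surjection between $p$-Banach spaces whose kernel is isomorphic to $Y$ has a section.*

**Proof.** (a)$\Rightarrow$(b). Let $A\colon E\to X$ have kernel $Y$, and let $\sigma$ and $\rho$ be as in Lemma 3.2 and (3). Given $x\in X$, pick $e\in E$ with $Ae=x$. Then $\sigma(x)-e\in\mathcal R(Y)$, and we set
$$s(x):=e+m(\sigma(x)-e).$$
By (C1), this does not depend on the choice of $e$. Clearly $As(x)=x$.

If $x_k\to x$, then $e_k:=e+\rho(x_k-x)$ satisfies $Ae_k=x_k$ and $e_k\to e$. Hence $\sigma(x_k)-e_k\to\sigma(x)-e$ tightly in the closed subspace $Y$. By (C2), $s(x_k)\to s(x)$.

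Condition (b) trivially implies (c) and (d). If (c) holds, then (1) gives a continuous map $r\colon L_0(I,Y)\to Y$ with $r(f+y)=r(f)+y$, and its restriction to $\mathcal R(Y)$ is a centre. If (d) holds, the same argument applies with $L_p(I,Y)$. $\square$

For the classical spaces, the criterion also decides the question for each individual surjection.

**Corollary 3.4** *If $E$ has a centre, then a surjection $A\colon E\to X$ has a section if and only if $\ker A$ has a centre.*

**Proof.** One direction is Theorem 3.3. Conversely, let $m$ be a centre on $E$ and let $r$ be as in (1). Then the restriction of $r\circ m$ to $\mathcal R(\ker A)$ is a centre. $\square$

**Proposition 3.5**

(a) *Every locally convex F-space has a centre.*

(b) *If $Y$ has a centre, then so does every complemented subspace of $Y$.*

(c) *If a closed subspace $Y_1\subseteq Y$ and the quotient $Y/Y_1$ have centres, then so does $Y$.*

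**Proof.** In (a), take the Bochner integral. In (b), compose the centre with the projection. For (c), let $Y$ be a closed subspace of an F-space $E$. The quotient map factors as $E\to E/Y_1\to E/Y$, where the kernels are $Y_1$ and $Y/Y_1$. Both factors have sections by Theorem 3.3, and hence so does their composition. Now apply Theorem 3.3 again. $\square$

Part (a) recovers the theorems of Bartle–Graves and Michael.

## 4 Centres on Quasi-Banach Lattices

For a measurable function $f\colon I\to\mathbb R$, we define the quantile function and the *trimmed mean* by
$$f^\sharp(u):=\inf\{t\colon\lambda(f\le t)\ge u\}\quad(0<u<1),\qquad T(f):=3\int_{1/3}^{2/3}f^\sharp(u)\,du.$$
Then $T(af+b)=aT(f)+b$ for $a\ge0$ and $b\in\mathbb R$.

**Lemma 4.1** *The map $T$ is continuous for convergence in measure. For $r>0$ and $0<\eta\le\frac16$, we have*
$$|T(f)|\le3^{1/r}\|f\|_r,\qquad|T(f)-T(g)|\le\eta^{-1/r}\|f-g\|_r+6^{1+1/r}\eta\,\|f\|_r. \tag{5}$$

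**Proof.** Let $0<\delta<\frac12$. If $\lambda(|f|>c)\le\delta$, then $|f^\sharp(u)|\le c$ for $\delta<u<1-\delta$. By Chebyshev's inequality, this applies with $c=\delta^{-1/r}\|f\|_r$. Taking $\delta=\frac13$ gives the first estimate.

If $\lambda(|f-g|>c)\le\eta$, then
$$f^\sharp(u-\eta)-c\le g^\sharp(u)\le f^\sharp(u+\eta)+c\qquad(\tfrac13<u<\tfrac23).$$
Integration yields
$$|T(f)-T(g)|\le c+6\eta\sup_{1/6<u<5/6}|f^\sharp(u)|.$$
This proves continuity. To get the second estimate, take $c=\eta^{-1/r}\|f-g\|_r$, and use the first paragraph with $\delta=\frac16$. $\square$

**4.2** Let $Y$ be a quasi-Banach lattice. Each principal ideal of $Y$ is lattice isomorphic to a space $C(K)$. For a continuous positively homogeneous function $h\colon\mathbb R^n\to\mathbb R$, the element $h(y_1,\dots,y_n)\in Y$ is computed pointwise in any such ideal containing the $y_i$, and it is independent of the choices made (see [3], [11]).

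The lattice is called *L-convex* if there are $r,M>0$ such that, for all finite families in $Y$,
$$\Big\|\Big(\sum_i|y_i|^r\Big)^{1/r}\Big\|\le M\Big(\sum_i\|y_i\|^r\Big)^{1/r}. \tag{6}$$
This is equivalent to Kalton's original definition [11, Thm. 2.2]. Examples are $\ell_p(J)$, $L_p(\mu)$ and the Lorentz spaces. By [11, Thm. 4.2], a quasi-Banach lattice which is isomorphic, as a topological vector space, to a subspace of an L-convex lattice is itself L-convex.

**Theorem 4.3** *Every L-convex quasi-Banach lattice has a centre.*

**Proof.** Let $f=\sum_{i=1}^n1_{B_i}y_i$ be a simple function, where the $B_i$ partition $I$. The function $h(t):=T(\sum_it_i1_{B_i})$ on $\mathbb R^n$ is continuous and positively homogeneous. We put $m(f):=h(y_1,\dots,y_n)$. In a representation $C(K)$ of a principal ideal containing the values of $f$, this reads
$$m(f)(k)=T\big(\omega\mapsto f(\omega)(k)\big)\qquad(k\in K).$$
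Hence $m(f)$ is well defined, and (C1) holds for simple functions.

Let $f$ and $g$ be simple. Applying (5) at each point of $K$, we obtain the lattice inequality
$$|m(f)-m(g)|\le\eta^{-1/r}\big(\mathbb E|f-g|^r\big)^{1/r}+6^{1+1/r}\eta\,\big(\mathbb E|f|^r\big)^{1/r}.$$
Here $(\mathbb E|f|^r)^{1/r}=(\sum_i|\lambda(B_i)^{1/r}y_i|^r)^{1/r}$. By (6), this element has norm at most $M(\mathbb E\|f\|^r)^{1/r}$. The same applies to $f-g$. Thus
$$\|m(f)-m(g)\|\le C\Big(\eta^{-1/r}(\mathbb E\|f-g\|^r)^{1/r}+\eta\,(\mathbb E\|f\|^r)^{1/r}\Big),$$
where $C$ does not depend on $f$, $g$ or $\eta\in(0,\frac16]$.

So $m$ is uniformly continuous on bounded sets of simple functions in $L_r(I,Y)$. It therefore extends to a continuous map $L_r(I,Y)\to Y$, which still satisfies (C1). Its restriction to $\mathcal R(Y)$ is a centre. $\square$

**Corollary 4.4** *Let $0<p<1$.*

(a) *Every closed subspace of $L_p$ with an unconditional basis has a centre. In particular, the Hardy space $H_p$ of the disc has a centre, and the quotient map $L_p(\mathbb T)\to L_p(\mathbb T)/H_p$ has a section.*

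(b) *Let $A\colon\ell_p\to X$ be a surjection onto an infinite-dimensional $q$-Banach space, $q>p$. Then $\ker A$ has no unconditional basis, and it is not isomorphic to a complemented subspace of any L-convex lattice.*

**Proof.** A space with an unconditional basis is a quasi-Banach lattice after renorming. If it embeds in $L_p$, it is L-convex by **4.2**. Since $H_p$ has an unconditional basis [18], Theorems 4.3 and 3.3 give (a). In (b), the kernel has no centre by Theorems 2.2 and 3.3. Now use (a), Theorem 4.3 and Proposition 3.5 (b). $\square$

Example 2.3 shows that an unconditional finite-dimensional decomposition does not suffice in (a).

**Remark 4.5** The space $L_0(\mu)$ over a finite measure space also has a centre. Represent $f\in\mathcal R(L_0(\mu))$ by a jointly measurable function $F(\omega,z)$, and put $m(f)(z):=T(F(\cdot,z))$. Approximation by simple functions shows that $m(f)$ is measurable, and (C1) is clear. If $f_k\to f$ tightly, then each subsequence of $(F_k)$ has a further subsequence converging to $F$ almost everywhere. Along it, $m(f_k)\to m(f)$ almost everywhere by Lemma 4.1. This gives (C2).

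## 5 Centres on Schatten Classes

For $p<1$, the Schatten class $S_p$ does not embed in an L-convex lattice [13], so a different construction is needed. We start with the expectation and correct it at finer and finer scales.

**5.1** We work on a separable complex Hilbert space. The operator norm is written $\|\cdot\|_\infty$ and the trace norm $\|\cdot\|_1$. A compact operator $a$ has singular values $s_1(a)\ge s_2(a)\ge\cdots$. The space $S_p$ is $p$-Banach for $\|a\|_p^p:=\sum_ls_l(a)^p$ (see [15]). For $t\ge0$, let $n(a,t):=\#\{l\colon s_l(a)>t\}$, so that $n(a,0)$ is the rank. We use the standard inequalities
$$n(a+b,t+t')\le n(a,t)+n(b,t'),\qquad t\,n(a,t)\le\|a\|_1. \tag{7}$$

Fix a real function $g\in C_c^\infty(\mathbb R)$ with $g(t)=t$ on $[-1,1]$. For $j\in\mathbb Z$, put $g_j(t):=2^{-j}g(2^jt)$.

**Lemma 5.2** *There is $L\ge1$ such that, for all $j\in\mathbb Z$ and all bounded self-adjoint operators $a,b$:*

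(a) $\|g_j(a)\|_\infty\le L2^{-j}$;

(b) $\|g_j(a)-g_j(b)\|_\infty\le L\|a-b\|_\infty$;

(c) $\|g_j(a)-g_j(b)\|_1\le L2^{-j}\operatorname{rank}(a-b)$.

**Proof.** By scaling, we may take $j=0$. Part (a) is clear. Let $c(t):=(t-i)/(t+i)$. Since $g\circ c^{-1}$ extends to a smooth function on the circle, we have $g=\sum_{k\in\mathbb Z}\gamma_kc^k$ with $\sum|k\gamma_k|<\infty$. The operators $c(a)$ and $c(b)$ are unitary, and
$$c(a)-c(b)=2i(a+i)^{-1}(a-b)(b+i)^{-1}.$$
This difference has norm at most $\min\{2,2\|a-b\|_\infty\}$ and rank at most $\operatorname{rank}(a-b)$. Hence its trace norm is at most $2\operatorname{rank}(a-b)$. For unitaries, $\|u^k-v^k\|\le|k|\,\|u-v\|$ holds in both norms. Summing over $k$ gives (b) and (c). $\square$

**Theorem 5.3** *For $0<p<1$, the space $S_p$ has a centre.*

**Proof.** As a real space, $S_p$ is the direct sum of two copies of its self-adjoint part $Y$. By Proposition 3.5 (c), it suffices to treat $Y$. Expectations are taken in the Banach space of compact operators.

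*Construction.* Let $f\in\mathcal R(Y)$. Put $m_j:=\mathbb Ef$ whenever $2^{-j}\ge2\sup\|f\|_\infty$, and continue by
$$m_{j+1}:=m_j+\mathbb E\,g_j(f-m_j). \tag{8}$$
If $2^{-j}\ge2\sup\|f\|_\infty$, then $g_j(f-\mathbb Ef)=f-\mathbb Ef$ has mean zero. So the two prescriptions are consistent, and (8) holds for all $j\in\mathbb Z$. By Lemma 5.2 (a), the compact self-adjoint operator $m(f):=\lim_{j\to\infty}m_j$ exists, and
$$\|m(f)-m_j\|_\infty\le2L2^{-j}. \tag{9}$$
Induction from a sufficiently negative $j$ shows that $m_j(f+y)=m_j(f)+y$. This gives (C1).

Suppose that $f_k\to f$ tightly. We may start the recursion at a common index. Then Lemma 5.2 (b) and induction give $\|m_j(f_k)-m_j(f)\|_\infty\to0$ for each $j$. By (9),
$$\|m(f_k)-m(f)\|_\infty\to0. \tag{10}$$

*Counting singular values.* Put $\delta:=1/(4L)$, and let
$$\kappa_j:=n(m_j,2^{-j}),\qquad N_j:=\mathbb E\,n(f,\delta2^{-j}).$$
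Both vanish for sufficiently negative $j$. Let $\tilde f(\omega)$ be the part of $f(\omega)$ belonging to the eigenvalues of modulus greater than $\delta2^{-j}$. It is a Borel function of $\omega$. We have $\|f-\tilde f\|_\infty\le\delta2^{-j}$ and $\mathbb E\operatorname{rank}\tilde f=N_j$. By (8), $m_{j+1}=b_1+b_2+b_3$, where
$$b_1:=m_j+g_j(-m_j),$$
$$b_2:=\mathbb E\big[g_j(f-m_j)-g_j(\tilde f-m_j)\big],\qquad b_3:=\mathbb E\big[g_j(\tilde f-m_j)-g_j(-m_j)\big].$$
Since $t+g_j(-t)=0$ for $|t|\le2^{-j}$, the rank of $b_1$ is at most $\kappa_j$. Lemma 5.2 gives $\|b_2\|_\infty\le2^{-j-2}$ and $\|b_3\|_1\le L2^{-j}N_j$. Hence, by (7),
$$\kappa_{j+1}\le n(b_1,0)+n(b_2,2^{-j-2})+n(b_3,2^{-j-2})\le\kappa_j+4LN_j.$$
Put $\tau_j:=3L2^{-j}$. Using (9) and $3L\ge2L+1$, we conclude that
$$n(m(f),\tau_j)\le\kappa_j\le4L\sum_{i<j}N_i. \tag{11}$$

*Uniform tails.* For $\tau>0$, define
$$\Lambda_\tau(a):=\sum_l\min\{s_l(a),\tau\}^p=p\int_0^\tau t^{p-1}n(a,t)\,dt.$$
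In what follows, $C$ denotes constants depending only on $p$ and $L$. For $J\in\mathbb Z$, inequality (11) gives
$$\Lambda_{\tau_J}(m(f))\le C\sum_{j>J}2^{-jp}\sum_{i<j}N_i\le C\sum_i2^{-p\max\{i,J\}}N_i=C\,\mathbb E\sum_lh_J(s_l(f)),$$
where
$$h_J(s):=\sum_{i\colon\delta2^{-i}<s}2^{-p\max\{i,J\}}.$$
The inequalities $\max\{i,J\}\ge i$ and $\max\{i,J\}\ge(i+J)/2$ show that $h_J(s)\le Cs^p$ and $h_J(s)\le C2^{-pJ/2}s^{p/2}$. Thus, if $f$ takes its values in a compact set $K\subseteq Y$, then for every $d\in\mathbb N$,
$$\Lambda_{\tau_J}(m(f))\le C\sup_{y\in K}\Big(d\,2^{-pJ/2}\|y\|_\infty^{p/2}+\sum_{l>d}s_l(y)^p\Big).$$
The right hand side is finite, so $m(f)\in Y$. By Dini's theorem, the last sum tends to $0$ uniformly on $K$ as $d\to\infty$. Choosing first $d$ and then $J$, we see that
$$\Lambda_\tau(m(f))\to0\ \text{ as }\tau\to0,\ \text{uniformly over all }f\text{ with values in }K. \tag{12}$$

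*Continuity.* Let $f_k\to f$ tightly, and let $\tau>0$. By (10), $\|m(f_k)-m(f)\|_\infty\le2\tau$ for large $k$. For such $k$, (7) gives
$$\|m(f_k)-m(f)\|_p^p=\Lambda_{2\tau}\big(m(f_k)-m(f)\big)\le2^p\big(\Lambda_\tau(m(f_k))+\Lambda_\tau(m(f))\big).$$
Together with (12), this proves (C2). $\square$

## 6 Surjections onto $L_p$

By Theorem 2.2, no surjection $\ell_r\to L_p$ with $r<p$ has a section. The borderline case $r=p$ behaves differently.

**Theorem 6.1** *Let $0<p<1$, and let $E$ be a $p$-Banach space. Then every surjection $A\colon E\to L_p(I)$ has a section.*

**Proof.** Let $V_n\subseteq L_p(I)$ consist of the functions which are constant on the dyadic intervals of length $2^{-n}$. This space is isometric to $\ell_p^{2^n}$. Lifting its unit vectors by the open mapping theorem, we find linear maps $U_n\colon V_n\to E$ with $AU_nv=v$ and $\|U_n\|\le c$, where $c$ is independent of $n$.

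Define $P_n\colon L_p(I)\to V_n$ by taking the trimmed mean on each dyadic interval, rescaled to length one. By Lemma 4.1, $P_n$ is continuous and $\|P_nf\|^p\le3\|f\|^p$. Also $P_n(f-v)=P_nf-v$ for $v\in V_n$. Therefore
$$\|f-P_nf\|^p\le4d_n(f),\qquad\text{where }d_n(f):=\inf_{v\in V_n}\|f-v\|^p.$$

The functions $d_n$ are continuous and decrease to $0$ pointwise. Hence
$$\alpha(f):=\sum_{n\ge0}\min\{1,\max\{0,32d_n(f)-1\}\}$$
is a locally finite sum, and thus continuous. If $d_n(f)\ge\frac1{16}$, then $\alpha(f)\ge n+1$.

Put $\theta_n(f):=\max\{0,1-|\alpha(f)-n|\}$ for $n\geq 0$. These functions form a locally finite partition of unity, and at most two of them are non-zero at any point. If $\theta_n(f)\ne0$, then $\alpha(f)<n+1$, so $d_n(f)<\frac1{16}$. For $\|f\|=1$, the continuous map $t(f):=\sum_n\theta_n(f)\,U_nP_nf$ therefore satisfies
$$\|t(f)\|^p\le6c^p,\qquad\|At(f)-f\|^p\le2\cdot4\cdot\tfrac1{16}=\tfrac12.$$
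Now Lemma 1.3 applies. $\square$

**Remark 6.2** By Corollary 3.4, the kernel of a surjection $\ell_p\to L_p$ has a centre, although it has no unconditional basis [12].

## 7 An Implicit Function Theorem for Surjective Derivatives

We now pass to non-linear equations, with parameters in an arbitrary topological space. The proof combines Graves' iteration [9] with the sections constructed above. For Banach spaces and invertible $A$, it reduces to the Newton approximation with parameters of [8, Lemma 6.2].

**Theorem 7.1 (Implicit Function Theorem)** *Let $E$ and $X$ be $p$-Banach spaces, $P$ a topological space, $U\subseteq E$ an open set, and $f\colon P\times U\to X$ a continuous map. Let $(a_0,e_0)\in P\times U$ and $x_0:=f(a_0,e_0)$. Suppose that $A\colon E\to X$ is a surjection such that:*

(i) *For each $\varepsilon>0$, there are neighbourhoods $P_1$ of $a_0$ and $U_1$ of $e_0$ with*
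$$\|f(a,z)-f(a,y)-A(z-y)\|\le\varepsilon\|z-y\|\quad\text{for all }a\in P_1\text{ and }y,z\in U_1.$$

(ii) *$\ker A$ has a centre.*

*Then there are $C>0$, an open neighbourhood $W$ of $(a_0,e_0,x_0)$ in $P\times U\times X$, and a continuous map $\psi\colon W\to U$ such that*
$$f(a,\psi(a,e,x))=x,\qquad\|\psi(a,e,x)-e\|\le C\|x-f(a,e)\|.$$
*In particular, $\beta(a):=\psi(a,e_0,x_0)$ is a continuous solution of $f(a,\beta(a))=x_0$ near $a_0$, with $\beta(a_0)=e_0$.*

**Proof.** By Theorem 3.3 and Lemma 1.3, $A$ has a section $s$ with $\|s(x)\|\le c\|x\|$. Apply (i) with $\varepsilon:=1/(2c)$. We may assume that $P_1$ is open and that $U_1\subseteq U$ is the open ball of some radius $R$ around $e_0$. Put $C:=c(1-2^{-p})^{-1/p}$ and
$$W:=\{(a,e,x)\in P_1\times U_1\times X\colon\|e-e_0\|^p+C^p\|x-f(a,e)\|^p<R^p\}.$$
On $W$, define recursively
$$z_0:=e,\qquad w_n:=x-f(a,z_n),\qquad z_{n+1}:=z_n+s(w_n).$$

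Suppose that $z_k\in U_1$ and $\|w_k\|\le2^{-k}\|w_0\|$ for all $k\le n$. Then $\|z_{n+1}-e\|^p\le C^p\|w_0\|^p$, so $z_{n+1}\in U_1$. Since $A(z_{n+1}-z_n)=w_n$, hypothesis (i) gives
$$\|w_{n+1}\|=\|f(a,z_{n+1})-f(a,z_n)-A(z_{n+1}-z_n)\|\le\tfrac12\|w_n\|.$$
Thus the recursion is well defined. As $\|w_0\|<R/C$, the continuous maps $z_n$ converge uniformly on $W$. Their limit $\psi$ satisfies $\|\psi-e\|\le C\|w_0\|$, so it takes its values in $U_1$. Since $w_n\to0$, we have $f(a,\psi)=x$. $\square$

**Remark 7.2** If $E$ has a centre, then hypothesis (ii) is necessary. Without it, the conclusion already fails for $f(a,e):=Ae$, by Corollary 3.4 and Lemma 1.3.

## Appendix: Admissibility of the $p$-Gurariy spaces

A quasi-Banach space $G$ is *admissible* (in the sense of Klee) if the inclusion of each compact subset is a uniform limit of continuous maps into finite-dimensional subspaces of $G$.

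The $p$-Gurariy space $\mathbb G_p$ of [5] has the following property. If a subspace $V\subseteq\mathbb G_p$ is isometrically contained in a finite-dimensional $p$-normed space $F$, then the inclusion of $V$ extends to a linear map $F\to\mathbb G_p$ of norm at most $2$. Combined with the step functions (4), this answers the remaining question from [4] mentioned in the introduction.

**Theorem A.1** *For $0<p<1$, the space $\mathbb G_p$ is admissible.*

**Proof.** Let $K\subseteq\mathbb G_p$ be compact and $\varepsilon>0$. Choose points $x_1,\dots,x_n\in K$ and a partition of unity $(\phi_i)$ on $K$ such that $\|x-x_i\|<\varepsilon$ whenever $\phi_i(x)>0$. Let $V$ be the span of the $x_i$, and define $\xi(x)\in L_p(I,V)$ as in (4).

Divide $I$ into $N$ equal intervals. Let $F\subseteq L_p(I,V)$ be the finite-dimensional space of functions which are constant on each of them. Let $\zeta(x)\in F$ be obtained by averaging $\xi(x)$ over each interval. Then $\zeta\colon K\to F$ is continuous. The functions $\zeta(x)$ and $\xi(x)$ differ on at most $n$ of the intervals, and both take values in the convex hull of the $x_i$. For large $N$, we therefore have $\|\zeta(x)-\xi(x)\|_p\le\varepsilon$ for all $x\in K$.

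The constants form an isometric copy of $V$ in $F$. Let $B\colon F\to\mathbb G_p$ be a linear extension of the inclusion of $V$, with $\|B\|\le2$. Given $x\in K$, pick $i$ with $\phi_i(x)>0$. Then $\|\xi(x)-x_i\|_p^p\le2\varepsilon^p$, so $\|\zeta(x)-x_i\|_p^p\le3\varepsilon^p$. Consequently,
$$\|B\zeta(x)-x\|^p\le\|B(\zeta(x)-x_i)\|^p+\|x_i-x\|^p\le7\varepsilon^p.\qquad\square$$

We leave open whether L-convexity is necessary in Theorem 4.3, and whether Theorem 5.3 extends to all non-commutative $L_p$-spaces.
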